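\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\setenumerate[1]{label=$(\alph*)$,leftmargin=*}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\let\leq\leqslant
\let\geq\geqslant
\newcommand{\pv}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\rk}[1]{\operatorname{rank}[#1]}
\newcommand{\wid}[1]{\operatorname{width}[#1]}

\begin{document}

\title{McCammond's normal forms via runs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short elementary proof of McCammond's theorem that distinct
  $\omega$-terms in normal form are separated by a finite aperiodic semigroup.
  It rests on one observation: a normal form can be read off from the runs of
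  any sufficiently large expansion of it, by a local rule. This yields both the
  separation theorem and the star-freeness theorem of Almeida, Costa and
  Zeitoun, the latter with a threshold that is no longer exponential in the
  rank.
\end{abstract}

\section{Introduction}

The $\omega$-terms over an alphabet $X$ are the expressions built from its
letters by an associative product and a unary operation, the $\omega$-power.
Once the letters are given values in a finite semigroup, so is every
$\omega$-term, with $s^\omega$ standing for the idempotent power of~$s$. The
$\omega$-word problem for the class \pv A of finite aperiodic semigroups asks
whether two given $\omega$-terms always take the same value in the members
of~\pv A. These semigroups recognize exactly the star-free
languages~\cite{Sch}, so the problem is a basic one about the identities that
such languages obey.

McCammond~\cite{McC01} solved it by rewriting $\omega$-terms into a normal form.
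The difficult part of his work is the uniqueness of this form, which he derived
from his study of free Burnside semigroups~\cite{McC91}. Almeida, Costa and
Zeitoun~\cite{ACZ} found a proof that avoids Burnside semigroups. They consider
the language $L_n[\alpha]$ obtained from a term $\alpha$ by reading each
$\omega$ as ``at least~$n$ times''. For normal forms and large $n$, they show
that these languages are star-free and that distinct terms give disjoint
languages. Costa~\cite{Costa} used similar languages for the class of all finite
semigroups, and obtained other canonical forms over~\pv A.

A second line of work represents $\omega$-terms by labeled linear orders. It led
Huschenbett and Kufleitner~\cite{HK} to another decision procedure, whose
correctness they deduced from McCammond's results. Van Gool and
Steinberg~\cite{GS} later justified that procedure by means of saturated models,
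thereby solving the word problem without going through normal forms.

\subsection*{Contributions}
We reprove the uniqueness of McCammond's normal form (Corollary~\ref{c:unique}),
together with the star-freeness and separation theorems from which it is derived
in~\cite{ACZ} (Theorems~\ref{t:star-free} and~\ref{t:separation}). The languages
$L_n[\alpha]$, the division of the problem into these two theorems, and the use
of Fine and Wilf's Theorem all come from that paper.

The new ingredient is an explicit inverse of expansion. If the powers of highest
rank in a normal form are given large exponents, each of them produces a long
maximal periodic factor, or \emph{run}. To recover the term, one keeps in each
run the copies of its Lyndon root that touch no other run, and replaces them by
an $\omega$-power. Separation follows because this rule does not refer to the
term. Star-freeness follows because the rule is local, so that it cuts a
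periodic factor in a periodic way.

This replaces the overlap analysis of~\cite[Section~4]{ACZ}, and makes
unnecessary the circular normal forms, the freezing of parentheses, and the
results on primitivity, roots and Kleene stars used
in~\cite[Section~6]{ACZ}. Neither profinite topology nor logic is needed. Apart
from textbook facts on words and regular languages, our proof of uniqueness
quotes nothing. In particular, we prove the stability of normal forms under
expansion, which is taken from~\cite{McC01} in~\cite{ACZ}. The threshold for
star-freeness also loses its exponential dependence on the rank.

Section~\ref{s:prelim} fixes the terminology and Section~\ref{s:exp} deals with
expansions. The rule that recovers a term is established in
Section~\ref{s:sync}. Section~\ref{s:wp} derives the uniqueness theorem from
separation and star-freeness, and the latter is proved in Section~\ref{s:sf}.

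\section{Preliminaries}
\label{s:prelim}

\subsection{Words}

A nonempty word is \emph{primitive} if it is not a proper power. Over an ordered
alphabet, a \emph{Lyndon word} is a primitive word that is lexicographically
least among its conjugates, so each primitive word has exactly one Lyndon
conjugate. We need three standard facts; see~\cite[Chapter~1]{Lot}.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} If $u$ is primitive, then the only occurrences of $u$ in $u^k$
  are the $k$ obvious ones.
\item\label{W2} If $u$ and $v$ are primitive, and a power of $u$ and a power of
  $v$ have a common factor of length $|u|+|v|$, then $u$ and $v$ are conjugate.
\item\label{W3} If a word $s$ has period $m$, then the word obtained by doubling
  a factor of $s$ of length $m$ does not depend on which such factor is chosen.
\end{enumerate}
Fact~\ref{W2} is Fine and Wilf's Theorem, applied to the conjugates of $u$ and
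$v$ with which the common factor begins. In~\ref{W3}, the result is always the
word of length $|s|+m$ and period $m$ that has $s$ as a prefix.

A finite semigroup is \emph{aperiodic} if each of its elements $s$ satisfies
$s^N=s^{N+1}$ for some~$N$. By Sch\"utzenberger's Theorem~\cite{Sch}, a regular
language is star-free exactly when its syntactic semigroup is aperiodic. Only
the aperiodicity will be used to prove uniqueness.

\subsection{\texorpdfstring{$\omega$-terms and normal forms}{Omega-terms and normal forms}}

Let $X$ be a finite ordered alphabet, and let $Y$ consist of $X$ and the two
parentheses, ordered by ${(}<x<{)}$ for $x\in X$. Following McCammond, we write
$(\delta)$ for $\delta^\omega$. An $\omega$-term, or simply a \emph{term}, is
then a nonempty well-parenthesized word over $Y$ without the factor~$()$.
Lengths, prefixes and Lyndon words always refer to words over~$Y$. The
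\emph{rank} of a term is its depth of nesting of parentheses.

A term of rank $i\geq1$ has a unique factorization
\begin{equation}
  \label{eq:term}
  \alpha=\gamma_0(\delta_1)\gamma_1\cdots(\delta_r)\gamma_r\qquad(r\geq1)
\end{equation}
in which the $\delta_j$ are terms of rank $i-1$ and each $\gamma_j$ is empty or
a term of rank less than~$i$. We call the $(\delta_j)$ the \emph{top powers}
of~$\alpha$. The \emph{portions} of $\alpha$ are of three kinds: the
\emph{initial} portion $\gamma_0(\delta_1)$, the \emph{crucial} portions
$(\delta_j)\gamma_j(\delta_{j+1})$, and the \emph{final} portion
$(\delta_r)\gamma_r$. A term of rank~$0$ has no portions.

Every term of rank $0$ is in \emph{normal form}. The term~\eqref{eq:term} is in
normal form if it meets the following requirements~\cite{McC01,ACZ}:
\begin{enumerate}
\item\label{nf-a} $\delta_1,\ldots,\delta_r$ are Lyndon words;
\item\label{nf-b} for $0<j<r$, the word $\gamma_j$ is neither a prefix of a
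  power of $\delta_j$ nor a suffix of a power of $\delta_{j+1}$;
\item\label{nf-c} the term
  $\alpha^{[2]}=\gamma_0\delta_1^2\gamma_1\cdots\delta_r^2\gamma_r$, of rank
  $i-1$, is in normal form;
\item\label{nf-d} deleting a prefix $\delta_j$ from $\gamma_j$, or a suffix
  $\delta_j$ from $\gamma_{j-1}$, always destroys \ref{nf-b} or~\ref{nf-c}.
\end{enumerate}

\section{\texorpdfstring{Expansions of $\omega$-terms}{Expansions of omega-terms}}
\label{s:exp}

\begin{Def}
  Let $n\geq1$. An \emph{$n$-expansion} of the term~\eqref{eq:term} is a term
  \begin{equation}
    \label{eq:exp}
    w=\gamma_0\delta_1^{n_1}\gamma_1\cdots\delta_r^{n_r}\gamma_r
    \qquad(n_1,\ldots,n_r\geq n).
  \end{equation}
  Its rank is $\rk\alpha-1$. An \emph{expansion} is a $1$-expansion. For a set
  $L$ of terms of positive rank, $E_n[L]$ is the set of $n$-expansions of its
  members. For any term $\alpha$, we put
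  $L_n[\alpha]=E_n^{\rk\alpha}[\{\alpha\}]\subseteq X^+$.
\end{Def}

By induction on the rank, $L_n[\alpha]$ is the language of the regular
expression obtained from $\alpha$ by reading each $\omega$-power of a
subexpression $e$ as $e^ne^*$. In particular, it is regular.

The \emph{width} of a term $\alpha$ of positive rank is the largest of the
lengths of its portions and of the numbers $2|\delta|$, where $(\delta)$ ranges
over its $\omega$-powers of all ranks. The parameter used in~\cite{ACZ} is
$\mu[\alpha]=2^{\rk\alpha}M$, where $M$ is the greatest length of a crucial
portion of $\alpha\alpha$. Both parameters are $0$ in rank~$0$. Every portion
and every $\omega$-power of $\alpha$ is a factor of a crucial portion of
$\alpha\alpha$, so
\begin{equation}
  \label{eq:mu}
  \wid\alpha\leq2M\leq\mu[\alpha].
\end{equation}

Write $\beta\sqsubseteq\alpha$ if $\beta$ has the same rank as $\alpha$ and each
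portion of $\beta$ is a portion of $\alpha$ of the same kind.

\begin{Lemma}
  \label{l:portions}
  Let $\alpha$ have positive rank. Expansions of $\alpha$ have width at most
  $\wid\alpha$. If $\beta\sqsubseteq\alpha$, then $w\sqsubseteq\alpha^{[2]}$ for
  every expansion $w$ of~$\beta$.
\end{Lemma}

\begin{proof}
  There is nothing to prove in rank~$1$. In higher rank, each copy of $\delta_j$
  in~\eqref{eq:exp} contains a top power of~$w$. Hence every portion of $w$ lies
  in one of the factors
  $$\gamma_0\delta_1,\qquad \delta_j\delta_j,\qquad
  \delta_j\gamma_j\delta_{j+1},\qquad \delta_r\gamma_r,$$
  the initial portion being a prefix of the first and the final portion a suffix
  of the last. These words have length at most $\wid\alpha$, and each
  $\omega$-power of $w$ occurs in~$\alpha$. This gives the first assertion. The
  corresponding words for $\beta$ are among those for $\alpha$, with the same
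  first and last ones. All of them occur in $\alpha^{[2]}$, the first as a
  prefix and the last as a suffix. This gives the second assertion.
\end{proof}

We shall use condition~\ref{nf-d} in the following form, which no longer
mentions~\ref{nf-c}:
\begin{enumerate}[label=$(d')$]
\item\label{nf-dd} if $\gamma_j=\delta_j\gamma'$, then $j<r$ and $\gamma'$ is a
  suffix of a power of $\delta_{j+1}$; if $\gamma_{j-1}=\gamma'\delta_j$, then
  $j>1$ and $\gamma'$ is a prefix of a power of $\delta_{j-1}$.
\end{enumerate}
For a term satisfying~\ref{nf-b}, this says precisely that each deletion
considered in~\ref{nf-d} destroys~\ref{nf-b}. Indeed, if
$\gamma_j=\delta_j\gamma'$ is not a prefix of a power of $\delta_j$, then
neither is~$\gamma'$, and dually.

The second assertion of the next lemma is~\cite[Lemma~10.7]{McC01}. The idea of
testing normality portion by portion also appears in~\cite[Section~3]{Costa}.

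\begin{Lemma}
  \label{l:normal}
  A normal form of positive rank satisfies~\ref{nf-dd}, and all its expansions
  are in normal form.
\end{Lemma}

\begin{proof}
  We prove the lemma by induction on the rank $i$, along with the statement
  \begin{quote}
    $H(i)$: if $\alpha$ is a normal form of rank $i$ and
    $\beta\sqsubseteq\alpha$, then $\beta$ is in normal form.
  \end{quote}
  The statement $H(0)$ is trivial. Assume $H(i-1)$, and let $\alpha$ be any term
  of rank $i$ satisfying~\ref{nf-c}. By Lemma~\ref{l:portions} and $H(i-1)$, all
  expansions of $\alpha$ are in normal form, and every $\beta\sqsubseteq\alpha$
  satisfies~\ref{nf-c}.

  If $\alpha'$ results from $\alpha$ by a deletion of $\delta_j$ as
  in~\ref{nf-d}, then $(\alpha')^{[2]}$ is the expansion of $\alpha$ with
  $n_j=1$ and all other exponents equal to~$2$. So deletions never
  destroy~\ref{nf-c}. It follows that the normal forms of rank $i$ are the terms
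  of that rank satisfying \ref{nf-a}, \ref{nf-b}, \ref{nf-c} and~\ref{nf-dd}.
  Conditions \ref{nf-a}, \ref{nf-b} and~\ref{nf-dd} concern one portion at a
  time, so they too pass from $\alpha$ to any $\beta\sqsubseteq\alpha$. This
  proves $H(i)$.
\end{proof}

\section{Synchronization through runs}
\label{s:sync}

Fix an integer $n\geq2$, and consider a finite or two-sided infinite word
over~$Y$. If $u$ is a Lyndon word with $|u|<n$, each occurrence of $u^n$ extends
to a unique maximal interval of positions with period~$|u|$. We call this
interval a \emph{run} with \emph{root}~$u$. Runs and their Lyndon roots are
familiar tools in string algorithms (see~\cite{Runs}); our definition retains
only the runs of short period and high exponent.

If runs with roots $u$ and $v$ share $|u|+|v|$ positions, then $u=v$
by~\ref{W2}. Their union then has period $|u|$, so they coincide. Thus
\begin{equation}
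  \label{eq:overlap}
  \text{distinct runs with roots $u$ and $v$ share fewer than $|u|+|v|$
    positions.}
\end{equation}

\begin{Def}
  Two nonempty intervals \emph{touch} if they overlap or are adjacent. The
  \emph{core} of a run with root $u$ is the union of those occurrences of $u$ in
  it that touch no other run. The root of the run is also called the root of its
  core.
\end{Def}

For instance, take $n=10$ and the expansion $a^{k}\cdot aab\cdot(ab)^{\ell}$ of
the normal form $a^\omega aab(ab)^\omega$, with $k,\ell\geq10$. Its runs are
$a^{k+2}$ and $(ab)^{\ell+1}$, which share one letter. Passing to the cores
discards the last two letters of the former and the first two of the latter,
which leaves exactly $a^k$ and $(ab)^\ell$.

In a factorization~\eqref{eq:exp}, we call the interval $B_j$ occupied by
$\delta_j^{n_j}$ a \emph{block} with root $\delta_j$, and we call the $\gamma_j$
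the \emph{gaps}.

\begin{Prop}
  \label{p:cores}
  Let $\alpha$ be a normal form of positive rank and width at most $n$, and let
  $w$ be an $n$-expansion of $\alpha$, factorized as in~\eqref{eq:exp}. Then the
  cores of the runs of $w$ are precisely the blocks, with the same roots.
\end{Prop}

\begin{proof}
  Since $\delta_j$ is a Lyndon word of length less than $n$, the block $B_j$
  lies in a run $R_j$ with root $\delta_j$. If $R_j$ touched a block to the
  right of $B_j$, it would contain the gap $\gamma_j$. That gap would then be a
  prefix of a power of $\delta_j$, contrary to~\ref{nf-b}. The same holds on the
  left. Hence $R_j$ touches no block other than $B_j$, and in particular
  $R_1,\ldots,R_r$ are distinct.

  Suppose that $w$ has a further run $R$, with root $v$. By~\eqref{eq:overlap},
  it has fewer than $|v|+|\delta_j|$ positions in each $B_j$. As
  $|B_j|\geq n|\delta_j|\geq|v|+|\delta_j|$, it contains no block, so it lies in
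  the part of $w$ that comes from a single portion of~$\alpha$. This portion has
  one or two top powers, and has at most $n-2$ letters besides the parentheses
  enclosing them. Therefore
  $$|R|<2|v|+(n-2)\leq n|v|,$$
  which is impossible since $R$ contains $v^n$. So the $R_j$ are the only runs.

  By the first paragraph, the $n_j$ copies of $\delta_j$ that form $B_j$ belong
  to the core of $R_j$. By~\ref{W1}, any other occurrence of $\delta_j$ in $R_j$
  is aligned with these copies and lies outside $B_j$, say to its right. It is
  then contained in the gap $\gamma_j$, we have $\gamma_j=\delta_j\gamma'$, and
  the occurrence either is this prefix $\delta_j$ or lies within~$\gamma'$.
  By~\ref{nf-dd}, $j<r$ and $R_{j+1}$ contains $\gamma'\delta_{j+1}^{n_{j+1}}$,
  so the occurrence touches $R_{j+1}$. Hence the core of $R_j$ is~$B_j$.
\end{proof}

The next statement corresponds to~\cite[Proposition~4.1]{ACZ}, which treats
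rank~$1$.

\begin{Cor}
  \label{c:inverse}
  A word is an $n$-expansion of at most one normal form of positive rank and
  width at most~$n$.
\end{Cor}

\begin{proof}
  The normal form is obtained from the word by replacing each core by $(u)$,
  where $u$ is its root.
\end{proof}

\section{\texorpdfstring{The $\omega$-word problem over \pv A}{The omega-word problem over A}}
\label{s:wp}

In view of~\eqref{eq:mu}, the next two theorems contain Theorems~5.1 and~5.3
of~\cite{ACZ}, respectively. The first is proved in Section~\ref{s:sf}.

\begin{Thm}
  \label{t:star-free}
  If $\alpha$ is in normal form and $n\geq\max\{1,\wid\alpha\}$, then the
  syntactic semigroup of $L_n[\alpha]$ is finite and aperiodic. Equivalently,
  $L_n[\alpha]$ is star-free.
\end{Thm}

\begin{Thm}
  \label{t:separation}
  Let $\alpha$ and $\beta$ be normal forms of width at most $n$ and length less
  than~$n$. If $L_n[\alpha]$ and $L_n[\beta]$ have a common word, then
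  $\alpha=\beta$.
\end{Thm}

\begin{proof}
  Let $k=\rk\alpha$ and $\ell=\rk\beta$, with $k\leq\ell$, say. A common word
  $w$ gives sequences $w=\alpha_0,\ldots,\alpha_k=\alpha$ and
  $w=\beta_0,\ldots,\beta_\ell=\beta$ in which each term is an $n$-expansion of
  the next. By Lemmas~\ref{l:portions} and~\ref{l:normal}, all these terms are
  normal forms of width at most~$n$. Corollary~\ref{c:inverse} yields
  successively $\alpha_i=\beta_i$ for $i\leq k$. If $k<\ell$, then $\alpha$ is
  an $n$-expansion of $\beta_{k+1}$, contradicting $|\alpha|<n$. So $k=\ell$ and
  $\alpha=\beta$.
\end{proof}

\begin{Cor}[McCammond~\cite{McC01}]
  \label{c:unique}
  Two $\omega$-terms in normal form that have the same interpretation in every
  finite aperiodic semigroup are equal.
\end{Cor}

\begin{proof}
  Let $\alpha$ and $\beta$ be such terms, and let $n$ exceed their lengths and
  widths. By Theorem~\ref{t:star-free}, the syntactic homomorphism
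  $\varphi:X^+\to S$ of $L_n[\alpha]$ maps onto a finite aperiodic semigroup.
  Choose $k\geq n$ such that $s^k=s^\omega$ for all $s\in S$. Replacing every
  exponent $\omega$ by $k$ turns $\alpha$ and $\beta$ into words
  $w_\alpha\in L_n[\alpha]$ and $w_\beta\in L_n[\beta]$. Their images under
  $\varphi$ are the values of $\alpha$ and $\beta$ in $S$ under the assignment
  $\varphi|_X$, so these images are equal. Since $\varphi$ recognizes
  $L_n[\alpha]$, we get $w_\beta\in L_n[\alpha]$, and
  Theorem~\ref{t:separation} applies.
\end{proof}

McCammond's rewriting procedure~\cite{McC01} converts any term into a normal
form by means of identities valid in~\pv A. As in~\cite{ACZ}, we do not repeat
it, and none of our proofs uses it. Corollary~\ref{c:unique} shows that
comparing its outputs decides the $\omega$-word problem for~\pv A.

\section{\texorpdfstring{Star-freeness of the languages $L_n[\alpha]$}{Star-freeness of the languages Ln[alpha]}}
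\label{s:sf}

Call a language $L\subseteq Y^+$ \emph{pumpable} if there is a threshold
$N_0\geq1$ such that
\begin{equation}
  \label{eq:pump}
  py^Nq\in L\ \Longrightarrow\ py^{N+1}q\in L
  \qquad(p,q\in Y^*,\ y\in Y^+,\ N\geq N_0).
\end{equation}
It is enough to check this for primitive $y$: if $y=z^k$, apply the implication
$k$ times to~$z$.

\begin{Prop}
  \label{p:pump}
  Let $n\geq2$, and let $L$ be a set of normal forms of positive rank and width
  at most~$n$. If $L$ is pumpable, then so is $E_n[L]$.
\end{Prop}

\begin{proof}
  Let $N_0$ be a threshold for $L$ and let $N\geq\max\{n+1,N_0+9\}$. Suppose
  that $w=py^Nq$, with $y$ primitive, is an $n$-expansion~\eqref{eq:exp} of some
  $\alpha\in L$. Let $I$ be the interval occupied by $y^N$.

  \smallskip\noindent\emph{Case 1: $|y|<n$.} The Lyndon conjugate $u$ of $y$ is
  such that $u^n$ occurs in $y^N$. So $I$ lies in a run with root $u$. By
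  Proposition~\ref{p:cores}, this run contains a block $B_j$ with $\delta_j=u$.
  By~\ref{W3}, doubling a copy of $y$ in $I$ has the same effect on $w$ as
  raising $n_j$ by one. Hence $py^{N+1}q$ is again an $n$-expansion of~$\alpha$.

  \smallskip\noindent\emph{Case 2: $|y|\geq n$.} We compare $w$ with the
  two-sided infinite word $W=\cdots yyy\cdots$, placed so as to agree with $w$
  on~$I$. Let $I_k$ be what remains of $I$ when $k$ copies of $y$ are removed
  from each end.

  Roots are shorter than $y$, hence not conjugate to it. By~\ref{W2}, a run of
  $w$ or of $W$ therefore has fewer than $2|y|$ positions in~$I$. So a run that
  meets $I_{k+2}$ lies in $I_k$, together with its two neighboring positions.
  For $k=0$, this shows that $w$ and $W$ have the same runs meeting~$I_2$. For
  $k=2$, it shows that if a run meets $I_4$, then every run touching it
  meets~$I_2$. Thus $w$ and $W$ have the same cores meeting $I_4$, and
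  Proposition~\ref{p:cores} gives:
  \begin{equation}
    \label{eq:same}
    \text{the blocks of $w$ meeting $I_4$ are the cores of $W$ meeting $I_4$,}
  \end{equation}
  with the same roots. The cores of $W$, with their roots, are of course
  permuted by the translation by~$|y|$.

  The interval $I_4$ consists of $N-8$ copies of $y$. It is longer than any gap,
  so it meets a block. By~\eqref{eq:same} and translation, there is a position
  $c$ in the first of these copies such that a block starts at $c+k|y|$ for each
  $k=0,\ldots,K$, where $K=N-9$. Cutting $w$ just before these positions gives
  $$w=p't^Kq',\qquad |t|=|y|.$$
  No block is cut. By~\eqref{eq:same} again, the $K$ copies of $t$ carry blocks
  in the same places and with the same roots. Replacing each block $B_j$ by
  $(\delta_j)$ therefore gives a factorization $\alpha=\alpha'\tau^K\alpha''$,
  in which $\alpha'$, $\tau$ and $\alpha''$ come from $p'$, $t$ and $q'$,
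  respectively. Since $K\geq N_0$, the term $\alpha'\tau^{K+1}\alpha''$ belongs
  to~$L$. The word $p't^{K+1}q'$ is one of its $n$-expansions, and equals
  $py^{N+1}q$ by~\ref{W3}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:star-free}]
  The language $\{\alpha\}$ is vacuously pumpable, with threshold $|\alpha|+1$.
  For $k<\rk\alpha$, the set $E_n^k[\{\alpha\}]$ consists of normal forms of
  positive rank and width at most $n$, by Lemmas~\ref{l:portions}
  and~\ref{l:normal}. Applying Proposition~\ref{p:pump} $\rk\alpha$ times shows
  that $L=L_n[\alpha]$ is pumpable, say with threshold~$N_0$.

  As $L$ is regular, its syntactic semigroup is finite. Given $y\in X^+$, we may
  thus choose $N\geq N_0$ and $k\geq1$ such that $y^N$ and $y^{N+k}$ are
  syntactically equivalent. For all $p,q\in X^*$, we then have
  $$py^Nq\in L\ \Longrightarrow\ py^{N+1}q\in L\ \Longrightarrow\
  py^{N+k}q\in L\ \Longrightarrow\ py^Nq\in L.$$
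  So $y^N$ and $y^{N+1}$ are syntactically equivalent, and the semigroup is
  aperiodic.
\end{proof}

The optimality of the bound $n\geq\mu[\alpha]$ is left open in~\cite{ACZ}.
Theorem~\ref{t:star-free} lowers that bound to the width, and a variant of the
example given there shows that a bound in terms of the width must be at least
linear. For letters $a<b$ and $k\geq2$, the term
$\alpha=(a^\omega ab\,b^\omega a^kb^k)^\omega$ is in normal form and has width
$4k+16$. If $n<k$, the $m$th power of $a^kb^k$ belongs to $L_n[\alpha]$ exactly
when $m$ is even and $m\geq2n$. Hence $L_n[\alpha]$ is not star-free for any
$n<\frac14\wid\alpha-4$.

\end{document}
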